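# Infinite divisibility of Boolean stable mixtures: the optimal range and the sharp boundary at index one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when all scale mixtures of a Boolean stable law are both classically and freely infinitely divisible. In that range the multiplier may have either sign, and the stability and asymmetry parameters may be random. We then study classical infinite divisibility alone, a problem posed by Arizmendi and Hasebe. Every asymmetry is allowed up to index α = 2/3, and some asymmetry is allowed for every α < 1. As α → 1, the largest allowed asymmetry is asymptotic to π²/(3 log²(1−α)).

## 1. Known and new results

We write ID and FID for classically and freely infinitely divisible. Factors in a product of random variables are classically independent.

A pair $(\alpha,\rho)$ is *admissible* if $\alpha\in(0,1]$ and $\rho\in[0,1]$, or if $\alpha\in(1,2]$ and $\rho\in[1-1/\alpha,1/\alpha]$. The Boolean stable variable $B_{\alpha,\rho}$ has Cauchy transform $G$ given by
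$$zG(z)=\frac1{1+e^{i\pi\alpha\rho}z^{-\alpha}},\qquad z\in\mathbb C^+ .\tag{1}$$
Define two sets of admissible pairs:
$$\mathcal F=\{(\alpha,\rho):\ \alpha(1+\rho)\le1,\ \alpha(2-\rho)\le1\},$$
$$\mathcal R=\{(\alpha,\rho):\ XB_{\alpha,\rho}\text{ is ID for every }X\ge0\}.$$

### Previous results

The main theorem of Arizmendi and Hasebe [AH, Theorem 1.1] says that $XB_{\alpha,\rho}$ is ID and FID for every $X\ge0$ if $\alpha\le1/2$, or if $\alpha\le2/3$ and $\rho=1/2$. More precisely, they prove the following [AH, §§4.3–4.4].

* **(K1)** $XB_{\alpha,\rho}$ is FID for every $X\ge0$ if and only if $(\alpha,\rho)\in\mathcal F$.
* **(K2)** $\mathcal R$ contains the rectangle $\{\alpha\le1/2\}$ and the segment $\{\alpha\le1,\ \rho=1/2\}$. It contains no point $(1,\rho)$ with $\rho\ne1/2$.

They pose the problem of determining $\mathcal R$.

Hasebe [H] later proved free infinite divisibility for products of certain positive variables, including $B_{1/2,1}$, with a nonnegative or symmetric multiplier. Bosch [Bos] proved complete monotonicity results for related one-sided densities, which we use in Section 3. To my knowledge, (K2) is the best description of $\mathcal R$ in the literature.

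### New results

**Theorem A.** *For admissible $(\alpha,\rho)$ the following are equivalent.*

1. *$(\alpha,\rho)\in\mathcal F$.*
2. *$XB_{\alpha,\rho}$ is ID and FID for every nonnegative $X$.*
3. *$XB_{\alpha,\rho}$ is ID and FID for every real $X$.*

*Moreover, every mixture of the laws of $xB_{\alpha,\rho}$, with respect to any probability distribution of $(x,\alpha,\rho)$ on $\mathbb R\times\mathcal F$, is ID and FID.*

**Theorem B.** *There is a nonincreasing function $\delta:(0,1]\to[0,1/2]$ such that*
$$\mathcal R=\{(\alpha,\rho):\ 0<\alpha\le1,\ |\rho-\tfrac12|\le\delta(\alpha)\}.$$
*It has the following properties.*

*(a) $\delta(\alpha)=1/2$ for $\alpha\le2/3$, and $\delta(\alpha)<1/2$ for $\alpha\ge6/7$.*

*(b) As $\alpha\uparrow1$, with $L=\log\frac1{1-\alpha}$,*
$$\delta(\alpha)=\frac{\pi^2}{3L^2}\left(1+O\Big(\frac{\log L}{L}\Big)\right).$$
*In particular, $\delta(\alpha)>0$ for every $\alpha<1$.*

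Theorem A gives the optimal form of [AH, Theorem 1.1]. Theorem B(b) is the main new result and takes most of the work. I do not determine the exact value of $\delta(\alpha)$ for fixed $\alpha\in(2/3,1)$, so that part of the problem in [AH] remains open.

## 2. Results used

Write $B_\alpha=B_{\alpha,1}$. The following formulas are in [AH, §§2.5 and 4.1] or are immediate from (1). For $\alpha<1$, the density of $B_{\alpha,\rho}$ at $x>0$ is
$$\frac{\sin\pi\alpha\rho}{\pi x\,(x^\alpha+x^{-\alpha}+2\cos\pi\alpha\rho)}.\tag{2}$$
We have $-B_{\alpha,\rho}\overset d=B_{\alpha,1-\rho}$ and $1/B_\alpha\overset d=B_\alpha$. For admissible $(\alpha,\rho)$ and $\beta\in(0,1]$,
$$B_{\alpha\beta,\rho}\overset d=B_\beta^{1/\alpha}B_{\alpha,\rho}.\tag{3}$$

Put $\theta=\pi(\frac12-\rho)$. The Cauchy variable $B_{1,\rho}$ has characteristic function $\exp(-te^{i\theta})$ for $t\ge0$. Hence, for $\alpha\le1$ and $X\ge0$, (3) gives
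$$\mathbb Ee^{itXB_{\alpha,\rho}}=\Phi(te^{i\theta})\quad(t\ge0),\qquad\text{where }\Phi(z)=\mathbb Ee^{-zXB_\alpha}.\tag{4}$$

Both ID and FID are preserved by weak limits, and an ID characteristic function has no zeros. We also use the following theorems, where CM means completely monotone.

* **(T1)** (Steutel; see [SvH, §IV.10].) The product of an exponential variable and any real variable is ID. Thus a density $f$ on $\mathbb R$ is ID if $f(x)$ and $f(-x)$ are CM on $(0,\infty)$.
* **(T2)** (Kristiansen [K].) The product of a gamma variable of shape 2 and any nonnegative variable is ID.
* **(T3)** (Bosch [Bos, §2].) The function $(x^{2t}+2x^t\cos\pi a+1)^{-1}$ is CM if $0\le a\le1/2$ and $0\le t\le1-a$.
* **(T4)** (Bercovici–Voiculescu [BV].) Let $F=1/G$ be the reciprocal Cauchy transform of a law. The law is FID if and only if $F^{-1}(w)-w$, defined in a truncated cone at infinity, extends analytically to $\mathbb C^+$ with nonpositive imaginary part.
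* **(T5)** ([SSV, Chapters 6–7].) Suppose a function is analytic on $\mathbb C\setminus(-\infty,0]$, is positive on $(0,\infty)$, and has nonpositive imaginary part on $\mathbb C^+$. Then it has the form $a/w+b+\int_{(0,\infty)}(w+u)^{-1}\sigma(du)$, with $a,b\ge0$ and $\sigma$ a positive measure.

## 3. Proof of Theorem A

The implication 3⇒2 is trivial, and 2⇒1 follows from (K1). It remains to prove the last assertion, which contains 1⇒3.

By (1), the law of $xB_{\alpha,\rho}$ is weakly continuous in $(x,\alpha,\rho)$. The set $\mathcal F$ is invariant under $\rho\mapsto1-\rho$. By reflection and approximation, it therefore suffices to treat a finite mixture $\nu$ of the laws of $x_jB_{\alpha_j,\rho_j}$, with weights $p_j>0$ and
$$x_j>0,\qquad 0<\rho_j<1,\qquad \alpha_j(1+\rho_j)<1,\qquad \alpha_j(2-\rho_j)<1.$$

**Classical part.** On $\mathcal F$ we have $\alpha\le1-\alpha\rho$ and $\alpha\rho\le\min(\alpha,1-\alpha)\le1/2$. By (T3), the density (2) is $x^{\alpha-1}$ times a CM function, so it is CM. The same holds with $1-\rho$ in place of $\rho$. Thus $\nu$ is ID by (T1).

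**Free part.** We use the argument-principle method of [AH, BH], but in a logarithmic coordinate. For $0<\operatorname{Im}\zeta<\pi$,
$$h(\zeta):=e^\zeta G_\nu(e^\zeta)=\sum_j\frac{p_j}{1+x_j^{\alpha_j}e^{\alpha_j(i\pi\rho_j-\zeta)}}.$$
On the larger strip $S=\{-\pi\le\operatorname{Im}\zeta\le2\pi\}$, all the angles $\alpha_j(\pi\rho_j-\operatorname{Im}\zeta)$ lie in $(-\pi,\pi)$. So $h$ is analytic in a neighbourhood of $S$.

The function $h$ omits $(-\infty,0]$ on $S$:

* If $\operatorname{Im}\zeta\le0$, every summand has negative imaginary part.
* If $\operatorname{Im}\zeta\ge\pi$, every summand has positive imaginary part.
* Otherwise, $h=e^\zeta/F_\nu(e^\zeta)$ is a quotient of two points of $\mathbb C^+$.

We may thus define $H(\zeta)=\zeta-\operatorname{Log}h(\zeta)$ on $S$. For $0<\operatorname{Im}\zeta<\pi$ it equals $\operatorname{Log}F_\nu(e^\zeta)$.

On the lower edge of $S$ we have $\operatorname{Im}H<0$, and on the upper edge $\operatorname{Im}H>\pi$. As $\operatorname{Re}\zeta\to+\infty$, $h\to1$ uniformly, so $\operatorname{Re}H\to+\infty$. As $\operatorname{Re}\zeta\to-\infty$, we have uniformly
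$$h(\zeta)=e^{a\zeta}(c+o(1)),\qquad a=\min_j\alpha_j<1,\qquad c=\sum_{\alpha_j=a}p_jx_j^{-a}e^{-i\pi a\rho_j}.$$
Since $\operatorname{Im}c<0$, we have $c\ne0$, and so $\operatorname{Re}H\to-\infty$.

Fix $w\in\mathbb C^+$. The four sides of any sufficiently long rectangle $S\cap\{|\operatorname{Re}\zeta|\le R\}$ are mapped by $H$ below, to the right of, above, and to the left of $\operatorname{Log}w$, in that order. The winding number is therefore one. Hence $H(\zeta)=\operatorname{Log}w$ has exactly one solution $\zeta(w)\in S$, and it is simple. Consequently $\zeta(w)$ is analytic on $\mathbb C^+$, and $e^{\zeta(w)}-w$ continues $F_\nu^{-1}(w)-w$.

If $0<\operatorname{Im}\zeta(w)<\pi$, then $w=F_\nu(e^{\zeta(w)})$, so $\operatorname{Im}w\ge\operatorname{Im}e^{\zeta(w)}$. Otherwise $\operatorname{Im}e^{\zeta(w)}\le0$. In both cases $\operatorname{Im}(e^{\zeta(w)}-w)\le0$. By (T4), $\nu$ is FID. ∎

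## 4. The shape of $\mathcal R$, and Theorem B(a)

Call $X\ge0$ *simple* if it takes finitely many values and $0<\mathbb P(X=0)<1$. By approximation, membership in $\mathcal R$ can be tested on simple $X$.

If $X$ is simple and $\alpha<1$, the law of $XB_\alpha$ is an atom at zero plus a density. By the Riemann–Lebesgue lemma,
$$\Phi(z)\to\mathbb P(X=0)>0\qquad\text{as }|z|\to\infty,\ \operatorname{Re}z\ge0.\tag{5}$$

### 4.1 Existence of $\delta$

By (3), $(\alpha,\rho)\in\mathcal R$ implies $(\alpha',\rho)\in\mathcal R$ for all $\alpha'<\alpha$.

Suppose $(\alpha,\rho)\in\mathcal R$ with $\alpha>1$. Then $(1,\rho)\in\mathcal R$, so $\rho=1/2$ by (K2). Decreasing $\alpha$, we may assume $\alpha<2$. The characteristic function $\chi$ of $B_{\alpha,1/2}$ is real and has no zeros, so it is positive. The density $f$ is symmetric and is still given by (2). It is bounded and continuous, with $f(0)=0$. This contradicts
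$$f(0)=\lim_{\eta\downarrow0}\frac1{2\pi}\int\chi(t)e^{-\eta t^2}dt>0.$$
Hence $\alpha\le1$ on $\mathcal R$.

For fixed $\alpha\le1$, the set of $\rho$ with $(\alpha,\rho)\in\mathcal R$ is closed, is symmetric about $1/2$, and contains $1/2$. For $\alpha=1$ it is $\{1/2\}$. We show that it is an interval when $\alpha<1$.

Suppose it contains the value corresponding to $\theta\in(0,\pi/2]$, and let $X$ be simple. For $s\in[0,1]$, the function $1-s+s\Phi$ is also of the form (4), so it has no zeros on the boundary of the sector $\Sigma=\{|\arg z|\le\theta\}$. By (5), it has no zeros in $\Sigma$ outside a disc independent of $s$. By the argument principle, its number of zeros in $\Sigma$ does not depend on $s$, and is therefore zero.

Thus $\log\Phi$ is bounded and continuous on $\Sigma$ and analytic inside. For $|\theta'|<\theta$, let $\mu$ be the harmonic measure of $\Sigma$ at $e^{i\theta'}$. Then
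$$\log\Phi(te^{i\theta'})=\int_{\partial\Sigma}\log\Phi(t\zeta)\,\mu(d\zeta),\qquad t\ge0.$$
For $\zeta=re^{\pm i\theta}$, the integrand is the Lévy–Khintchine exponent of $\pm rXB_{\alpha,\rho}$. The average, extended to $t<0$ by conjugation, is continuous, conditionally positive definite and zero at the origin. So it is again a Lévy–Khintchine exponent, and $\theta'$ is allowed as well.

This proves that $\delta$ exists and is nonincreasing.

### 4.2 The case $\alpha\le2/3$

We combine (T2) with subordination, as Hasebe, Simon and Wang [HSW] did for free stable laws.

Let $Q(z)=z^\alpha+z^{-\alpha}+2\cos\pi\alpha$. For $\operatorname{Re}z>0$ and $\alpha\le2/3$,
$$\operatorname{Re}Q(z)>2\cos(\pi\alpha/2)+2\cos\pi\alpha\ge0.$$
So $1/Q$ has positive real part on the right half-plane and is real on $(0,\infty)$. Its Herglotz representation is
$$\frac1{Q(x)}=bx+\int_{[0,\infty)}\frac{x}{x^2+s^2}\,\sigma(ds),\qquad b\ge0,\ \sigma\ge0.$$
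We also have
$$\frac1{x(x^2+s^2)}=\int_0^\infty e^{-xt}\,\frac{1-\cos st}{s^2}\,dt,$$
where the last fraction means $t^2/2$ at $s=0$. Therefore $1/(x^2Q(x))$ is CM.

By (2), the density of $B_\alpha$ is $x$ times a CM function. By Bernstein's theorem, it is a scale mixture of gamma densities of shape 2. So $XB_\alpha$ is ID for every $X\ge0$, by (T2).

By (4), $XB_{\alpha,\rho}$ has the law of a Cauchy process with drift, evaluated at the independent ID time $XB_\alpha$. It is therefore ID [S, Theorem 30.1].

### 4.3 The case $\alpha\ge6/7$

By monotonicity we may take $\alpha=6/7$. The density of $B_\alpha$ is
$$f(x)=\frac{\sin(\pi/7)}{\pi}\,\frac{x^{\alpha-1}}{(x^\alpha-e^{i\pi/7})(x^\alpha-e^{-i\pi/7})}.$$
Its only pole in the first quadrant is $e^{i\pi/6}$, with residue $1/(2\pi i\alpha)$. On the positive imaginary axis, the two factors in the denominator have moduli at least $\sin(2\pi/7)$ and $1$. Rotating the contour to that axis gives, for $t>0$,
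$$\chi(t):=\mathbb Ee^{itB_\alpha}=\tfrac76e^{-t/2}e^{i\sqrt3t/2}+E(t),\qquad |E(t)|\le\frac{t^{-6/7}}{\Gamma(1/7)\sin(2\pi/7)}<\frac{t^{-6/7}}5.$$

Let $\sqrt3t/2$ run from $3\pi/4$ to $5\pi/4$, so that $2.7<t<4.6$. The ratio of $|E(t)|$ to the modulus of the first term is at most $\frac6{35}e^{t/2}t^{-6/7}<\frac12$. The argument of $\chi(t)$ thus stays within $\pi/6$ of $\sqrt3t/2$, and so $\chi(t)<0$ for some $t$.

For a suitable $p\in(0,1)$, the characteristic function $p+(1-p)\chi$ then has a zero. Hence $(6/7,1)\notin\mathcal R$. This proves Theorem B(a). ∎

## 5. Proof of Theorem B(b)

We first express infinite divisibility as a positivity condition that is linear in $m=-\Phi'/\Phi$. We then show that every such $m$ is a positive mixture of dilates of the single function $1/(1+z^\Lambda)$, with $\Lambda\sim L$. Checking this function gives the lower bound on $\delta$. A two-point multiplier gives the matching upper bound.

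Throughout, $0<\theta\le\pi/4$, $\tau=\tan\theta$, and $\ell_\theta$ is the ray $\{te^{i\theta}:t>0\}$. We use the logistic density and its moment generating function:
$$q(s)=\frac1{4\cosh^2(s/2)},\qquad\int_{\mathbb R}e^{\omega s}q(s)\,ds=\frac{\pi\omega}{\sin\pi\omega}\quad(|\operatorname{Re}\omega|<1).\tag{6}$$

### 5.1 A linear criterion

For a function $m$ integrable on $\ell_\theta$, and $x\in\mathbb R$, put
$$J_m(x)=-x\operatorname{Im}\int_0^\infty e^{-itx}e^{i\theta}m(te^{i\theta})\,dt.\tag{7}$$
Every $m$ used below is analytic near the ray, with $zm(z)\to0$ at zero and $m(z)\to0$ at infinity. Integration by parts gives
$$J_m(x)=\operatorname{Re}\Big[e^{i\theta}\int_{\ell_\theta}(1-e^{\omega z})(-m'(z))\,dz\Big],\qquad\omega=-ixe^{-i\theta}=-(i+\tau)x\cos\theta.\tag{8}$$

**Lemma 1.** *Let $\alpha<1$ and let $X$ be simple. Suppose $\Phi$ has no zeros on $\ell_\theta$, and let $m=-\Phi'/\Phi$. Then $XB_{\alpha,\rho}$ is ID if and only if $J_m\ge0$ on $\mathbb R$.*

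*Proof.* In this proof constants may depend on $X$, $\alpha$ and $\theta$. The density of $XB_\alpha$ on $(0,\infty)$ is at most $Cy^{-1}\min(y^\alpha,y^{-\alpha})$. Therefore
$$|z\Phi'(z)|+|z^2\Phi''(z)|\le C\min(|z|^\alpha,|z|^{-\alpha}),\qquad|\arg z|\le\pi/4.\tag{9}$$
Let $g$ be the continuous logarithm of the characteristic function, with $g(0)=0$. Then $g(-t)=\overline{g(t)}$, and $g'(t)=-e^{i\theta}m(te^{i\theta})$ for $t>0$.

By (5) and (9), $g'\in L^1(\mathbb R)$, and $|g''(t)|\le Ct^{\alpha-2}$ for $t>0$. By (7), the Fourier transform of the tempered distribution $-g''$ is the continuous function $2J_m$. By (8),
$$|J_m(x)|\le C\int_0^\infty\min(1,t|x|)\,t^{\alpha-2}dt\le C|x|^{1-\alpha}.$$

If $g$ is a Lévy–Khintchine exponent with Gaussian variance $a$ and Lévy measure $\Pi$, that Fourier transform is $2\pi(a\delta_0+x^2\Pi)$. Hence $J_m\ge0$.

Conversely, if $J_m\ge0$, then $J_m(x)\,dx/(\pi x^2)$ is a Lévy measure. Its exponent has the same second distributional derivative as $g$. The difference of the two is affine, Hermitian and zero at the origin, so it is a drift term. ∎

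From now on, $c$, $C$ and the constants in $O(\cdot)$ are absolute. In particular they do not depend on $X$. Put $\varepsilon=1-\alpha=e^{-L}$, and assume $L$ exceeds a sufficiently large absolute constant.

### 5.2 Reduction to one function

The next lemma establishes, in a narrow sector, the Pick-function property that characterizes generalized gamma convolutions in Bondesson's theory [Bon].

**Lemma 2.** *Let $D=\lceil L+5\log L\rceil$ and $\Lambda=D+1$. For every simple $X$, the function $\Phi$ has no zeros in $|\arg z|<\pi/\Lambda$. In that sector,*
$$-\frac{\Phi'(z)}{\Phi(z)}=\int_{(0,\infty)}\frac{\nu(ds)}{1+(z/s)^\Lambda}\tag{10}$$
*for a positive measure $\nu$ with $\int s\,\nu(ds)<\infty$.*

*Proof.* **Step 1: a tail bound.** Let $\lambda>0$ and $W=\lambda XB_\alpha$. We claim that for every $a\in\mathbb R$,
$$\mathbb E\big[(W-a)^2e^{-W};\,W\ge D\big]\le CL^{-2}\,\mathbb E\big[(W-a)^2e^{-W}\big].\tag{11}$$
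Both sides are linear in the law of $X$, and the case $W=0$ is trivial. So assume $W=xB_\alpha$ with $x>0$, and put $\kappa=\min(x^\alpha,x^{-\alpha})$.

By (2), the density of $W$ at $w$ is $\sin(\pi\alpha)/(\pi wQ(w/x))$, with $Q$ as in §4.2. For $w\in[1,2]$ we have $Q(w/x)\le3/\kappa$, so this density is at least $c\varepsilon\kappa$. Thus
$$\mathbb E\big[(W-a)^2e^{-W}\big]\ge c\,\varepsilon\kappa(1+a^2).$$

Next, $\mathbb P(B_\alpha\le u)=\mathbb P(B_\alpha\ge1/u)\le Cu^\alpha$ for all $u>0$. Indeed, the density of $B_\alpha$ at $y$ is at most $Cy^{\alpha-1}$ when $y^\alpha\le1/2$, and the bound is trivial when $u^\alpha>1/2$. Using the upper tail if $x\le1$ and the lower tail if $x\ge1$, we get
$$\mathbb P(n\le W<n+1)\le Cn\kappa,\qquad n\ge1.$$
Since $(W-a)^2\le(1+W^2)(1+a^2)$, the left side of (11) is at most
$$C\kappa(1+a^2)\sum_{n\ge D}n^3e^{-n}\le C\kappa(1+a^2)\,\varepsilon L^{-2}.$$
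This proves (11).

**Step 2: the Pick property.** Let $z=\lambda(1+iu)$ with $0<u<\tan(\pi/\Lambda)$. Let $W'$ be an independent copy of $W$, and put $\Delta=W-W'$. Symmetrizing in $W$ and $W'$ gives
$$2\lambda\operatorname{Im}\big(\Phi'(z)\overline{\Phi(z)}\big)=\mathbb E\big[\Delta\sin(u\Delta)\,e^{-W-W'}\big].\tag{12}$$
Put $V=\mathbb E[\Delta^2e^{-W-W'}]>0$. By (11) with $a=W'$, and by symmetry, the event $A=\{\max(W,W')\ge D\}$ contributes at most $CL^{-2}V$ to $V$.

Outside $A$,
$$u|\Delta|\le(\Lambda-1)\tan(\pi/\Lambda)\le\pi-3/\Lambda,$$
and so $\Delta\sin(u\Delta)\ge cu\Delta^2/\Lambda$. On $A$ we use $\Delta\sin(u\Delta)\ge-u\Delta^2$. Hence (12) is at least
$$uV\big(c/\Lambda-CL^{-2}\big)>0.$$
Thus, for $0<\arg z<\pi/\Lambda$, we have $\Phi(z)\ne0$, and $m=-\Phi'/\Phi$ satisfies $\operatorname{Im}m(z)<0$. Both $\Phi$ and $m$ are positive on $(0,\infty)$, and conjugation handles the lower half of the sector.

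**Step 3: the representation.** Apply (T5) to $w\mapsto m(w^{1/\Lambda})$. By (5) and (9), the terms $a/w$ and $b$ vanish. A change of variables gives (10). Finally, integrating (10) over $(0,\infty)$ gives
$$\int s\,\nu(ds)\cdot\int_0^\infty\frac{dt}{1+t^\Lambda}=-\log\mathbb P(X=0)<\infty.\qquad∎$$

### 5.3 The lower bound

**Lemma 3.** *There is an absolute constant $C_0$ with the following property. If $\Lambda$ is large, $m_\Lambda(z)=1/(1+z^\Lambda)$, and*
$$\theta=\frac{\pi^3}{3\Lambda^2}\Big(1-\frac{C_0}\Lambda\Big),$$
*then $J_{m_\Lambda}\ge0$ on $\mathbb R$.*

*Proof.* Until the last line we use only $0<\theta\le\pi^3/(3\Lambda^2)$, so no constant depends on $C_0$.

Write $J=J_{m_\Lambda}$ and $v=-m_\Lambda'$. Parametrize $\ell_\theta$ by $z=e^{i\theta+s/\Lambda}$, $s\in\mathbb R$. Since $q'/q$ is bounded in the strip $|\operatorname{Im}s|\le1$,
$$v(z)\,dz=q(s+i\Lambda\theta)\,ds=\big(1+O(1/\Lambda)\big)\,q(s)\,ds\tag{13}$$
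uniformly in $s$. Let $T=e^{Z/\Lambda}$, where $Z$ has density $q$. Then $T$ has density $v$ on $(0,\infty)$.

**Large $|x|$.** By (8) and (13),
$$J(x)\ge1-|\mathbb Ee^{-ixT}|-C/\Lambda.$$
We have $v\ge c\Lambda$ on $[1,1+1/\Lambda]$, so the law of $T$ dominates $c$ times the uniform law on that interval. Therefore
$$1-|\mathbb Ee^{-ixT}|\ge c\min(1,x^2/\Lambda^2).$$
Thus $J(x)>0$ for $|x|\ge C_1\sqrt\Lambda$, with $C_1$ absolute.

**Expansion for $|x|\le C_1\sqrt\Lambda$.** By Cauchy's theorem and (6),
$$\int_{\ell_\theta}z^jv(z)\,dz=\mathbb ET^j=\frac{\pi j/\Lambda}{\sin(\pi j/\Lambda)},\qquad j=1,2,$$
and the integral is $1$ for $j=0$. So the complex measure $v\,dz$ on $\ell_\theta$ has mean $b=1+O(\Lambda^{-2})$ and variance $\pi^2/(3\Lambda^2)+O(\Lambda^{-4})$.

On the ray, $|z-b|\le C\Lambda^{-1}(1+|s|)e^{|s|/\Lambda}$. By (13),
$$\int_{\ell_\theta}|z-b|^3\,|v(z)|\,|dz|=O(\Lambda^{-3}).$$

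Put $y=-bx\cos\theta$, so that $\omega b=(i+\tau)y$ and $|y|\le C\sqrt\Lambda$. On the ray, $\operatorname{Re}(\omega(z-b))=-\tau y=O(\Lambda^{-3/2})$. Taylor expansion of $e^{\omega(z-b)}$ therefore gives
$$\int_{\ell_\theta}e^{\omega z}v(z)\,dz=e^{(i+\tau)y}\left(1-\frac{\pi^2y^2}{6\Lambda^2}+O\Big(\frac{y^2(1+|y|)}{\Lambda^3}\Big)\right).$$
Inserting this in (8), we obtain
$$\frac{J(x)}{\cos\theta}=K(y)+\frac{\pi^2}{6\Lambda^2}\,y^2\cos y+O\Big(\frac{y^2(1+|y|)}{\Lambda^3}\Big),\tag{14}$$
where
$$K(y)=1-e^{\tau y}(\cos y-\tau\sin y),\qquad K'(y)=(1+\tau^2)e^{\tau y}\sin y.$$

**Positivity of (14).** Write $y=2\pi n+d$ with $n\in\mathbb Z$ and $|d|\le\pi$. Integrating $K'$ from $2\pi n$ to $y$ gives
$$K(y)\ge1-e^{2\pi n\tau}+\tfrac12(1-\cos d)\ge-2\pi|n|\theta\,(1+C/\Lambda)+d^2/\pi^2.$$
If $n=0$, then (14) is at least $y^2(\pi^{-2}-C\Lambda^{-2})\ge0$.

Now let $N=|n|\ge1$, so that $N\le C\sqrt\Lambda$. We use the estimates
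$$y^2\cos y\ge4\pi^2N^2-4\pi N|d|-\tfrac12y^2d^2,\qquad\frac{N|d|}{\Lambda^2}\le\frac{d^2}\Lambda+\frac{N^2}{\Lambda^3},\qquad\frac{y^2}{\Lambda^2}\le\frac C\Lambda.$$
With an absolute constant $C_2$, they give
$$\frac{J(x)}{\cos\theta}\ge\Big(\frac1{\pi^2}-\frac{C_2}\Lambda\Big)d^2+2\pi N\left[\frac{\pi^3}{3\Lambda^2}\,N\Big(1-\frac{C_2N}\Lambda\Big)-\theta\Big(1+\frac{C_2}\Lambda\Big)\right].$$
For large $\Lambda$, the first term is nonnegative. Also $N(1-C_2N/\Lambda)$ increases on our range of $N$, so the bracket is smallest at $N=1$. There it is nonnegative if $C_0=2C_2$. ∎

Take $\Lambda$ from Lemma 2 and $\theta$ from Lemma 3. Then $\theta<\pi/\Lambda$. For any simple $X$, equations (7) and (10) give
$$J_{-\Phi'/\Phi}(x)=\int J_{m_\Lambda}(sx)\,\nu(ds)\ge0.$$
Fubini's theorem applies because $m_\Lambda$ is integrable on $\ell_\theta$ and $\int s\,\nu(ds)<\infty$. By Lemma 1, $XB_{\alpha,\rho}$ is ID. Since $|\rho-\frac12|=\theta/\pi$, we conclude that
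$$\delta(\alpha)\ge\frac{\pi^2}{3\Lambda^2}\Big(1-\frac{C_0}\Lambda\Big),\qquad\Lambda=L+O(\log L).\tag{15}$$

### 5.4 The upper bound

Set
$$M=L-5\log L,\qquad p=e^{-M}=\varepsilon L^5,\qquad\theta=\frac{\pi^3}{3M^2}\Big(1+\frac1M\Big).$$
Let $X$ equal $0$ with probability $p/(1+p)$, and $1$ otherwise. We show that $XB_{\alpha,\rho}$ is not ID, by comparing
$$(1+p)\Phi(z)=p+\mathbb Ee^{-zB_\alpha}\qquad\text{with}\qquad\Phi_0(z)=p+e^{-z}.$$
Let $r(z)=\mathbb Ee^{-zB_\alpha}-e^{-z}$ be their difference. All norms below are taken on $\ell_\theta$, with arc length.

**The error $r$.** For $b>0$, the function $z\mapsto be^{-bz}$ and its derivative with respect to $\log b$ both have $L^1$ norm at most $C$. Hence
$$\|r'\|_1\le C\,\mathbb E\min(1,|\log B_\alpha|).$$
By (2), the density of $\log B_\alpha$ at $u$ is at most $\varepsilon/(\alpha^2u^2)$. Splitting at $|u|=\varepsilon$ and $|u|=1$ shows that the expectation is at most $C\varepsilon L$. Since $r(0)=0$,
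$$\|r\|_\infty\le\|r'\|_1\le CpL^{-4}.\tag{16}$$

**The comparison function.** In the sector $0\le\arg z\le\theta$,
$$|\Phi_0(z)|\ge\tfrac12\max(p,|e^{-z}|).\tag{17}$$
Indeed, if $|z|\le2M$, then $|\operatorname{Im}z|<\pi/2$, so $\operatorname{Re}e^{-z}>0$. If $|z|\ge2M$, then $|e^{-z}|\le p/2$.

Let $m_0=-\Phi_0'/\Phi_0=1/(1+e^{z-M})$. By (17), $|m_0(z)|\le2\min(1,e^{M-\operatorname{Re}z})$, so $\|m_0\|_1\le CM$.

By (16) and (17), $\Phi$ has no zeros on $\ell_\theta$. Its negative logarithmic derivative $m=-\Phi'/\Phi$ satisfies
$$m-m_0=-\frac{r'+rm_0}{\Phi_0+r},\qquad\|m-m_0\|_1\le CL^{-3}.$$
Take $x=-2\pi/(M\cos\theta)$. By (7),
$$J_m(x)=J_{m_0}(x)+O(M^{-4}).\tag{18}$$

**The main term.** For this $x$ we have $\omega=2\pi(i+\tau)/M$ in (8). Also $-m_0'(z)=q(z-M)$. This function has no poles in the sector, by (17), and decays there like $e^{-\operatorname{Re}z}$. We may therefore rotate $\ell_\theta$ to $(0,\infty)$. Extending the integral to $\mathbb R$ costs $O(e^{-M})$. By (6),
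$$\begin{aligned}
\int_{\ell_\theta}(1-e^{\omega z})\,q(z-M)\,dz&=1-e^{2\pi\tau}\frac{\pi\omega}{\sin\pi\omega}+O(e^{-M})\\
&=\frac{2\pi^4}{3M^2}-2\pi\theta+O(M^{-4})\\
&=-\frac{2\pi^4}{3M^3}+O(M^{-4}).
\end{aligned}$$
By (8) and (18), $J_m(x)<0$ for large $L$. By Lemma 1, $XB_{\alpha,\rho}$ is not ID. Therefore
$$\delta(\alpha)<\frac{\pi^2}{3M^2}\Big(1+\frac1M\Big),\qquad M=L-5\log L.\tag{19}$$

The bounds (15) and (19) give the asymptotic formula in Theorem B(b). Since $\delta$ is nonincreasing and positive for $\alpha<1$ close to $1$, it is positive on all of $(0,1)$. ∎
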